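\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\sgn}{{\rm sgn}\,}
\renewcommand{\d}{\,\text{\rm d}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{On Montgomery's function in short and long intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, we show that the integral of Montgomery's function $F(\alpha,T)$ over an interval of length $\ell$ has the conjectured order of magnitude, uniformly in the position of the interval, as soon as $\ell$ exceeds an absolute constant smaller than $1/2$. This was previously known for $\ell>1.101\ldots$. The proof rests on an identity for divided differences at the zeros of the zeta-function. We also show that the average of $F(\alpha,T)$ over a long interval lies between $0.9363$ and $1.2932$, and we obtain the same two constants for Selberg's integral for the variance of primes in short intervals.
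\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We assume the Riemann hypothesis (RH) throughout, and write $\rho=\frac12+i\gamma$ for the non-trivial zeros of $\zeta(s)$, repeated according to multiplicity. Montgomery's function \cite{M} is
\[
F(\alpha)=F(\alpha,T)=\frac{2\pi}{T\log T}\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma')}\,w(\gamma-\gamma'),\qquad w(u)=\frac{4}{4+u^2}.
\]
It is even and non-negative, and its asymptotic behavior is known for $|\alpha|\le1$. Goldston \cite{G} proved that the pair correlation conjecture is equivalent to the statement
\begin{equation}\label{conj}
\int_b^{b+\ell}F(\alpha,T)\d\alpha\sim\ell\qquad\text{as }T\to\infty,\text{ for all fixed }b\ge1\text{ and }\ell>0.
\end{equation}
Short of proving \eqref{conj}, one may ask for which $\ell$ the integral has the right order of magnitude, and how close to $1$ the implied constants can be taken.

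\subsection{Previous bounds}
Carneiro, Chandee, Chirre, and Milinovich \cite[Theorem 1 and Corollary 2]{CCCM} proved that, for $b\ge1$ and large $\ell$,
\begin{equation}\label{old}
0.9278\,\ell+o(1)\le\int_b^{b+\ell}F(\alpha,T)\d\alpha\le1.3302\,\ell+o(1).
\end{equation}
Carneiro, Milinovich, and Ramos \cite{CMR} later replaced these constants by $0.9303$ and $1.3208$. In both papers the lower bound needs $\ell$ to be large in terms of $b$.

For shorter intervals, Goldston and Gonek \cite{GG} gave the lower bound $\ell-1-\ell^2/12+o(1)$ when $\ell\le2$; see also \cite[Theorem 9]{CCCM}. This is positive for
\[
\ell>6-2\sqrt6=1.10102\ldots,
\]
and a remark in \cite[\S2.1]{CCCM} asks at which length such bounds become non-trivial. More is known near $\alpha=1$, by work of Radziwi\l\l\ \cite{R} and, under the generalized Riemann hypothesis, of Goldston, Gonek, \"Ozl\"uk, and Snyder \cite{GGOS}. To our knowledge, however, it had not been ruled out that $\int_2^3F(\alpha,T)\d\alpha\to0$.

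\subsection{Summary of results}

\subsubsection{The integral of $F(\alpha)$ in short intervals}
Our main result takes the admissible length below one half.

\begin{theorem}\label{short}
Assume RH. There are absolute constants $0<\ell_0<\frac12$, $c>0$ and $T_0$ such that
\[
\int_b^{b+\ell}F(\alpha,T)\d\alpha\ge c\,\ell
\]
for all $b\in\R$, $\ell\ge\ell_0$ and $T\ge T_0$.
\end{theorem}

The arguments of \cite{CCCM,GG} bound the terms $\gamma\ne\gamma'$ in absolute value. We use instead a kernel for which these terms vanish. If a function $\Xi$ vanishes at all the zeros, then its matrix of divided differences at the zeros (its L\"owner matrix \cite{Lo}) is diagonal. The associated quadratic form is therefore unchanged by the twist $T^{i\tau(\gamma-\gamma')}$. If, in the natural scaling, $\Xi$ has frequencies in $(-\ell,\ell)$, the twisted form is controlled by the integral of $F(\alpha)$ over $[\tau-\frac\ell2,\tau+\frac\ell2]$. The frequencies of $\zeta(\frac12+it)$ fill an interval of length $1$, which suggests the range $\ell>\frac12$. To pass $\frac12$ we use a resonator, in the tradition of Montgomery and Odlyzko \cite{MO} and Soundararajan \cite{So}, to make the extreme frequencies of $\zeta(\frac12+it)$ negligible.

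\subsubsection{The integral of $F(\alpha)$ in long intervals}
We also improve both constants of \cite{CMR}.

\begin{theorem}\label{long}
Assume RH. There are absolute constants $C$ and $T_0$ such that
\[
\max\big\{0.9363\,\ell-b\,,\ 0.7068\,\ell\big\}-C\le\int_b^{b+\ell}F(\alpha,T)\d\alpha\le1.2932\,\ell+C
\]
for all $b\ge0$, $\ell>0$ and $T\ge T_0$. For fixed $b$ and large $\ell$, \eqref{old} holds with the constants $0.9363$ and $1.2932$.
\end{theorem}

Here the arithmetic input is due to others. Xu \cite{Xu} recently improved the proportion of simple zeros by combining, at each zero, Montgomery's inequality with the mollified derivative of Conrey, Ghosh, and Gonek \cite{CGG} and Bui and Heath-Brown \cite{BHB}. We use Xu's combination and mean values. What we add is that they also bound the number of pairs of nearly coincident zeros, which is the quantity that governs long averages of $F(\alpha)$.

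\subsubsection{Primes in short intervals}
Let $\psi(x)=\sum_{n\le x}\Lambda(n)$ and consider Selberg's integral
\[
J(\beta,T)=\int_1^{T^\beta}\Big(\psi\Big(x+\frac xT\Big)-\psi(x)-\frac xT\Big)^2\frac{\d x}{x^2}.
\]
The passage from $F$ to $J$ in \cite[Theorem 3 and Corollary 4]{CCCM} costs factors $0.9028\ldots$ and $1.0736\ldots$, and leads to the constants $0.8376$ and $1.4283$. We avoid this loss by localizing in the height of the zeros.

\begin{theorem}\label{primes}
Assume RH. For large $\beta$, as $T\to\infty$, we have
\[
\big(0.9363\,\beta+o(1)\big)\frac{\log^2T}{T}\le J(\beta,T)\le\big(1.2932\,\beta+o(1)\big)\frac{\log^2T}{T}.
\]
Moreover, there is an absolute constant $c'>0$ such that, for each fixed $b>0$ and all large $T$,
\[
J(b+\tfrac12,T)-J(b,T)\ge c'\,\frac{\log^2T}{T}.
\]
\end{theorem}

\noindent{\sc Remark:} These results fall short of \eqref{conj} in two ways. We do not obtain a positive lower bound for every $\ell>0$, and our $\ell_0$, which we have not computed, is very close to $\frac12$. Nor do we reach the constant $1$ in Theorem \ref{long}; in the upper bound this would imply that almost all zeros are simple.

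\subsection{Notation}
We put $e(x)=e^{2\pi ix}$, $\widehat f(\xi)=\int_\R f(x)e(-\xi x)\d x$ and $x_+=\max\{x,0\}$. We write
\[
L=\log T,\qquad N=\frac{TL}{2\pi},\qquad x_\gamma=\frac{\gamma L}{2\pi},\qquad\lambda(y)=\frac{\log y}{L},\qquad S(\alpha)=\sum_{0<\gamma\le T}e(\alpha x_\gamma).
\]
A function of $s=\frac12+it$ is regarded as a function of $x=tL/2\pi$, so that $n^{-it}=e(-\lambda(n)x)$. On this line the functional equation reads $\zeta=\chi\overline\zeta$, with $|\chi|=1$. Our norms are normalized by
\[
\|G\|_r^r=\frac1N\int_\R|G(x)|^r\d x,\qquad\|G\|_{r,*}^r=\frac1N\int_{N/2}^N|G(x)|^r\d x.
\]
We fix a smooth even function $\nu$ with $0\le\nu\le1$, equal to $1$ on $[-1,1]$ and supported in $[-\frac32,\frac32]$. The letter $p$ denotes a prime, $\omega(n)$ is the number of distinct prime factors of $n$, and $\Lambda(y)=0$ if $y$ is not an integer. The \emph{mean value theorem} is the bound $\|\sum_{n\le T}a_nn^{-s}\|_{2,*}^2\ll\sum|a_n|^2/n$.

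\section{The integral of $F(\alpha)$ in short intervals}

\subsection{Preliminaries}
Since $w(u)=\int_\R e^{-2|y|+iuy}\d y$, we have $F(\alpha)=N^{-1}\int_\R Le^{-2L|y|}\,|S(\alpha+y)|^2\d y$. Hence, for large $T$ and every interval $I$ of length at least $\frac14$,
\begin{equation}\label{FS}
\frac1N\int_I|S(\alpha)|^2\d\alpha\le3\int_IF(\alpha)\d\alpha.
\end{equation}

\subsubsection{Two estimates for the zeros}

\begin{lemma}\label{count}
Fix $v>0$ and $r\ge1$, and let $D(x)=\#\{0<\gamma\le vT:|x_\gamma-x|\le1\}$. Then $\|D\|_r\ll_{r,v}1$ and, uniformly for $0<\eta\le1$,
\begin{equation}\label{count2}
\Big\|\sum_{0<\gamma\le vT}\frac{\eta}{(1+\eta|x_\gamma-\cdot\,|)^{2}}\Big\|_r\ll_{r,v}1.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Fujii's estimate for the moments of the number of zeros in an interval of length $O(1/L)$; see \cite{Fu} and \cite[\S9.25]{Ti}. The sum in \eqref{count2} is $\ll\int_\R\eta(1+\eta|y|)^{-2}D(x+y)\d y$, so the second bound follows from Minkowski's inequality.
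\end{proof}

The next lemma is a smoothed form of Landau's formula.

\begin{lemma}\label{landau}
Fix $\delta>0$ and $W\in C_c^\infty(\frac12,1)$ with $\int W=1$. For positive integers $a,b\le T^{1-\delta}$,
\[
\frac1N\sum_\gamma W\Big(\frac\gamma T\Big)\Big(\frac ab\Big)^{i\gamma}=\mathbf 1_{a=b}\Big(1+O\Big(\frac1L\Big)\Big)-\frac{\Lambda(a/b)}{L\sqrt{a/b}}-\frac{\Lambda(b/a)}{L\sqrt{b/a}}+O\Big(\frac1T\Big).
\]
\end{lemma}

\begin{proof}
Multiply the Fourier transform of $W(t/T)$ by $\nu(T^{1-\delta/2}\xi)$. The resulting entire function $W^*$ satisfies $W^*(t)-W(t/T)\ll_A(T+|t|)^{-A}$ on $\R$, and $W^*(\pm i/2)\ll_AT^{-A}$. Apply the Guinand--Weil explicit formula to $W^*(t)(a/b)^{it}$. A prime power $k$ contributes only if $|\log(kb/a)|$ or $|\log(ka/b)|$ is $O(T^{-1+\delta/2})$, which forces $k=a/b$ or $k=b/a$. The gamma factor contributes $\frac1{2\pi}\int W(t/T)(a/b)^{it}\log(t/2\pi)\d t+O(1)$. If $a\ne b$, this is $O(1)$ by repeated integration by parts.
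\end{proof}

\subsubsection{Frequencies}
Let $G$ be a function depending on $T$, smooth on $[N/2,N]$, each of whose derivatives is $O(T^{O(1)})$ there. We say that $G$ \emph{has frequencies in} a closed interval $I$ if, for every fixed $W\in C_c^\infty(\frac12,1)$ and $\delta,A>0$, the Fourier transform of $W(x/N)G(x)$ is $O((T+|\xi|)^{-A})$ whenever ${\rm dist}(\xi,I)\ge\delta$. The intervals add when functions are multiplied, and change sign under conjugation.

By Stirling's formula, the phase of $\chi$ has derivative $-2\pi(1+O(1/L))$ in $x$, and its $j$-th derivative is $O_j(N^{1-j})$ for $j\geq 2$. Integration by parts then shows that $\chi$ has frequencies in $\{-1\}$. By Mellin inversion and a contour shift we have, for fixed $\delta>0$,
\begin{equation}\label{approx}
\zeta(s)=\sum_n\nu\Big(\frac n{T^{1+\delta}}\Big)n^{-s}+O_{A,\delta}(T^{-A})\qquad(T/2\le t\le T),
\end{equation}
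and this may be differentiated any number of times. For fixed $0<\sigma\le\frac35$, put
\[
\zeta_\sigma(s)=\sum_n\nu\Big(\frac{\lambda(n)}\sigma\Big)n^{-s}.
\]
From \eqref{approx} and the identity $\zeta-\chi\overline{\zeta_\sigma}=\chi\,\overline{(\zeta-\zeta_\sigma)}$, we see that
\begin{equation}\label{freq1}
\zeta-\zeta_\sigma\ \text{ has frequencies in }[-1,-\sigma],\qquad\zeta-\chi\overline{\zeta_\sigma}\ \text{ has frequencies in }[-1+\sigma,0].
\end{equation}
If $\sigma\le\frac13$, the two statements together show that
\begin{equation}\label{freq2}
\zeta-\zeta_\sigma-\chi\overline{\zeta_\sigma}\ \text{ has frequencies in }[-1+\sigma,-\sigma].
\end{equation}

For the rest of this section we fix a non-negative $W\in C_c^\infty(\frac12,1)$ with $\int W=1$, write $W_N(x)=W(x/N)$, and set $q=128/127$.

\subsection{Divided differences}
For $\Xi\in C_c^\infty(\R)$, let $\Xi[x,y]=(\Xi(x)-\Xi(y))/(x-y)$, with $\Xi[x,x]=\Xi'(x)$. For $\tau\in\R$, define
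\[
\mathcal B_\tau(\Xi)=\frac1N\sum_{0<\gamma,\gamma'\le T}e\big(\tau(x_\gamma-x_{\gamma'})\big)\,\Xi[x_\gamma,x_{\gamma'}].
\]
Suppose that $\Xi$ is the product of $\zeta$ and a smooth function. Then the terms with $\gamma\ne\gamma'$ vanish, and so does $\Xi'(x_\gamma)$ at every multiple zero. Therefore
\begin{equation}\label{diag}
\mathcal B_\tau(\Xi)=\frac1N\sum_{0<\gamma\le T}\Xi'(x_\gamma)\qquad\text{for every }\tau\in\R.
\end{equation}
The following lemma relates the left-hand side to $F(\alpha)$.

\begin{lemma}\label{loewner}
Let $\Xi=W_NG$. The following bounds hold as $T\to\infty$, uniformly in $\tau\in\R$.
\begin{itemize}
\item[(i)] If $G$ has frequencies in $[-1,1]$, then $\mathcal B_\tau(\Xi)\ll\|\Xi\|_q+o(1)$, with an absolute implied constant.
\item[(ii)] Fix $\frac14\le\ell_1<\ell\le1$. If $G$ has frequencies in $[-\ell_1,\ell_1]$, then
\[
\mathcal B_\tau(\Xi)\ll_{\ell_1,\ell}\|\Xi\|_q\bigg(\int_{\tau-\ell/2}^{\tau+\ell/2}F(\alpha)\d\alpha\bigg)^{1/512}+o(1).
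\]
\end{itemize}
\end{lemma}

\begin{proof}
The divided difference of $e(\xi\,\cdot)$ is $2\pi i\int_0^\xi e(ax+(\xi-a)y)\d a$. Fourier inversion then gives
\begin{equation}\label{Bfourier}
\mathcal B_\tau(\Xi)=\frac{\pi i}N\iint_{\R^2}(\sgn a+\sgn a')\,\widehat\Xi(a+a')\,S(\tau+a)\,\overline{S(\tau-a')}\d a\d a'.
\end{equation}
Only pairs $a,a'$ of the same sign contribute, and for these $|a+a'|=|a|+|a'|$. For a real and even $\varphi\in C_c^\infty(\R)$, put
\[
U_\varphi(x)=\int_\R\varphi(a)S(\tau+a)e(-ax)\d a=\sum_{0<\gamma\le T}e(\tau x_\gamma)\,\widehat\varphi(x-x_\gamma),
\]
and define $\widetilde U_\varphi$ by the same integral with an extra factor $\sgn a$. By Lemma \ref{count}, $\|U_\varphi\|_r\ll_{r,\varphi}1$ for all $r\geq 1$. If we insert the factor $\varphi_1(a)\varphi_2(a')$ in \eqref{Bfourier}, we obtain
\begin{equation}\label{holder}
\frac{\pi i}N\int_\R\Xi\,\Big(\widetilde U_{\varphi_1}\overline{U_{\varphi_2}}-U_{\varphi_1}\overline{\widetilde U_{\varphi_2}}\Big)\d x\ll\|\Xi\|_q\,\|U_{\varphi_1}\|_{256}\,\|U_{\varphi_2}\|_{256},
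\end{equation}
by H\"older's inequality and the boundedness of the Hilbert transform on $L^{256}(\R)$.

Let $\varphi_0(a)=\nu(a/2)$. In case (i) the region $|a+a'|\ge2$ is negligible, so inserting $\varphi_0(a)\varphi_0(a')$ changes \eqref{Bfourier} by $o(1)$. This proves (i).

In case (ii), take $\ell_1<\ell_2<\ell$, and let $\varphi$ be equal to $1$ on $[-\ell_2/2,\ell_2/2]$ and supported in $[-\ell/2,\ell/2]$, with $0\le\varphi\le1$. The region $|a+a'|\ge\ell_2$ is negligible. When $|a|+|a'|\le\ell_2$, at least one of $\varphi(a)$ and $\varphi(a')$ is $1$, whence
\[
\varphi(a)\varphi_0(a')+(\varphi_0-\varphi)(a)\,\varphi(a')=1.
\]
Thus \eqref{holder} gives $\mathcal B_\tau(\Xi)\ll_\varphi\|\Xi\|_q\|U_\varphi\|_{256}+o(1)$. By the Cauchy--Schwarz inequality,
\[
\|U_\varphi\|_{256}^{256}\le\|U_\varphi\|_2\,\|U_\varphi\|_{510}^{255}\ll_\varphi\|U_\varphi\|_2.
\]
Finally, $\|U_\varphi\|_2^2\le3\int_{\tau-\ell/2}^{\tau+\ell/2}F(\alpha)\d\alpha$ by Plancherel's theorem and \eqref{FS}.
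\end{proof}

\subsection{The test function}
Let $M$ be a large constant, and put
\[
\ep=M^{-8},\qquad\kappa=600M\ep=600M^{-7}.
\]
In the rest of this section $T$ is large in terms of $M$, and \emph{implied constants do not depend on $M$ unless this is indicated}. Let $\mathcal P$ be the set of primes in $(T^{2\ep},T^{2M\ep}]$. By Mertens' theorems,
\begin{equation}\label{mertens}
\sum_{p\in\mathcal P}\frac1p=\log M+o(1),\qquad\sum_{p\in\mathcal P}\frac{\lambda(p)}p\le2M\ep.
\end{equation}
Let $r(n)=8^{\omega(n)}$ if $n\le T^{\kappa/2}$ is a product of distinct primes of $\mathcal P$ (including $n=1$), and let $r(n)=0$ otherwise. Our mollifier and resonator are
\[
B(s)=\sum_d\mu(d)\,\nu\Big(\frac{\lambda(d)}\ep\Big)d^{-s},\qquad R(s)=\sum_nr(n)n^{-s}.
\]
We define
\[
h(x)=\sum_{m,n,p}\frac{r(m)r(n)}{\sqrt{mnp}}\ \nu\Big(\frac{\lambda(np/m)-\frac12}{\ep}\Big)\,e\big(\lambda(np/m)\,x\big),\qquad\Xi=W_N\,\zeta Bh.
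\]
The primes in this sum satisfy $|\lambda(p)-\frac12|\le\kappa$. Hence
\begin{equation}\label{conv}
h=\big(|R|^2\,\overline Y\big)*K,\qquad\text{where}\quad Y(s)=\sum_p\nu\Big(\frac{\lambda(p)-\frac12}\kappa\Big)p^{-s},\quad\widehat K(\xi)=\nu\Big(\frac{\xi-\frac12}\ep\Big).
\end{equation}
Note that $\int_\R|K|\ll1$, and that
\begin{equation}\label{freq3}
Bh\ \text{ has frequencies in }[\tfrac12-4\ep,\tfrac12+2\ep].
\end{equation}

\subsubsection{Upper bounds for norms}

\begin{lemma}\label{norms}
For $\ep\le\sigma\le2\kappa$ we have
\begin{equation}\label{edge}
\|\zeta_\sigma Bh\|_{q,*}\ll(\sigma/\ep)^{17/2}M^{123/2}.
\end{equation}
Moreover, $\|\Xi\|_q\ll_M1$.
\end{lemma}

\begin{proof}
{\it Step 1. Mean squares.} We expand the smooth weights as in \cite[Appendix D]{GT}. There is a Schwartz function $\nu^*$ such that $\nu(u)=\int_\R\nu^*(v)e^{-(1+iv)u}\d v$. The coefficients of $\zeta_\sigma B$ are then obtained by integrating, against $\nu^*(v)\nu^*(v')$, the coefficients $a(n)$ of
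\[
\frac{\zeta(s+z)}{\zeta(s+z')},\qquad z=\frac{1+iv}{\sigma L},\quad z'=\frac{1+iv'}{\ep L}.
\]
These are multiplicative, with $|a(p^k)|\le|a(p)|=|p^{-z}-p^{-z'}|\le2$. Put $V=2+|v|+|v'|$. For $p\le T^\ep$ we use $|a(p)|\le\min\{2,V\lambda(p)/\ep\}$, and for $p>T^\ep$ we use $|a(p)|\le p^{-1/(\sigma L)}+p^{-1/(\ep L)}$. This gives, for $\sigma\ge\ep$,
\[
\sum_{p\le T^\ep}\frac{|a(p)|^2}p\le4\log V+O(1),\qquad\sum_{p>T^\ep}\frac{|a(p)|^j}p\le\log\frac\sigma\ep+O(1)\quad(j=1,2).
\]
Dropping the condition $n\le T^{\kappa/2}$ in the definition of $r(n)$ and using \eqref{mertens}, we find that
\[
\sum_n\frac{(|a|*r)(n)^2}n\ll\exp\bigg(\sum_p\frac{(|a(p)|+r(p))^2}p\bigg)\ll V^4\Big(\frac\sigma\ep\Big)^{17}M^{64},
\]
where $*$ is Dirichlet convolution. If $\sigma\le2\kappa$, then $\zeta_\sigma BR$ has length less than $T^{1/4}$. The primes in $Y$ exceed this length, and their reciprocals have sum $O(\kappa)$. The mean value theorem and Minkowski's inequality now yield, uniformly in $y\in\R$,
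\begin{equation}\label{ms}
\big\|\zeta_\sigma B\cdot(RY)(\cdot-y)\big\|_{2,*}\ll(\sigma/\ep)^{17/2}M^{32}\kappa^{1/2}\ll(\sigma/\ep)^{17/2}M^{57/2}.
\end{equation}
The same argument without $R$ and $Y$ gives $\|\zeta_{3/5}B\|_{2,*}\ll_M1$.

\smallskip
\noindent{\it Step 2. Proof of \eqref{edge}.} By the mean value theorem and \eqref{mertens}, every translate of $R$ satisfies $\|R\|_{2,*}\ll M^{32}$ and $\|R\|_{4,*}\ll M^{64}$. Hence it also satisfies
\[
\|R\|_{128/63,*}\le\|R\|_{2,*}^{31/32}\,\|R\|_{4,*}^{1/32}\ll M^{33}.
\]
Since $\frac1q=\frac12+\frac{63}{128}$, the bound \eqref{edge} follows from \eqref{conv}, \eqref{ms}, and the inequalities of Minkowski and H\"older.

\smallskip
\noindent{\it Step 3. The norm of $\Xi$.} By \eqref{freq1}, the Fourier transform of $W_N\zeta B$ agrees, up to a negligible error, with that of $W_N\zeta_{3/5}B$ for $\xi\ge-\frac12$, and with that of $W_N\chi\overline{\zeta_{3/5}}B$ for $\xi\le-\frac12$. Plancherel's theorem and Step 1 give $\|W_N\zeta B\|_2\ll_M1$.

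Next we apply the explicit formula with the weight $u^{-1}\nu((u-\frac12)/\kappa)$, $u=\lambda(n)$, on the prime side. Higher prime powers contribute $O(1)$, and we get
\[
Y(x)\ll_M1+\sum_{0<\gamma\le3T}(1+|x-x_\gamma|)^{-2}\qquad(N/4\le x\le2N).
\]
By Lemma \ref{count}, $\|Y(\cdot-y)\|_{8,*}\ll_M1$ for $|y|\le N/4$. The range $|y|>N/4$ of the convolution in \eqref{conv} is negligible, and all translates of $R$ satisfy $\|R\|_{16,*}\ll_M1$ by the mean value theorem. Thus $\|h\|_{4,*}\ll_M1$, and $\|\Xi\|_q\le\|W_N\zeta B\|_2\|h\|_{4,*}\ll_M1$.
\end{proof}

\subsubsection{The first moment}

\begin{lemma}\label{first}
If $M$ is large enough, then $\big|N^{-1}\sum_\gamma\Xi'(x_\gamma)\big|\gg M^{64}$.
\end{lemma}

\begin{proof}
Since $\Xi(x_\gamma)=0$, we may replace $\Xi'$ by $\Xi'+\pi i\,\Xi$. Thus
\[
\frac1{2\pi iN}\sum_\gamma\Xi'(x_\gamma)=\frac1N\int_\R(\xi+\tfrac12)\,\widehat\Xi(\xi)S(\xi)\d\xi.
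\]
Put $\mathfrak m_1(v)=v\,\nu(v/\kappa)$ and $\mathfrak m_2(v)=v_+\,(1-\nu(v/\kappa))$, so that $\mathfrak m_1(v)+\mathfrak m_2(v)=v$ for $v\ge-\kappa$. The frequencies of $\zeta Bh$ are at least $-\frac12-4\ep$. The right-hand side above is therefore $\Sigma_1+\Sigma_2+o(1)$, where
\[
\Sigma_j=\frac1N\int_\R\mathfrak m_j(\xi+\tfrac12)\,\widehat\Xi(\xi)S(\xi)\d\xi.
\]

\smallskip
\noindent{\it Step 1. The term $\Sigma_1$.} By \eqref{freq1} and \eqref{freq3}, the frequencies of $(\zeta-\chi\overline{\zeta_{2\kappa}})Bh$ are at least $-\frac12+2\kappa-4\ep$, which lies to the right of the support of $\mathfrak m_1(\cdot+\frac12)$. So we may replace $\Xi$ in $\Sigma_1$ by $W_N\chi\overline{\zeta_{2\kappa}}Bh$. Since $\widehat{\mathfrak m_1}(x)\ll\kappa^2(1+\kappa|x|)^{-2}$, H\"older's inequality, \eqref{count2} and \eqref{edge} give
\begin{equation}\label{S1}
\Sigma_1\ll\frac\kappa N\int_{N/2}^N|\zeta_{2\kappa}Bh|\sum_{0<\gamma\le T}\frac{\kappa}{(1+\kappa|x_\gamma-x|)^2}\d x+o(1)\ll\kappa\,M^{17/2}M^{123/2}\ll M^{63}.
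\end{equation}

\smallskip
\noindent{\it Step 2. Expanding $\Sigma_2$.} Apply \eqref{approx} with $\delta=\kappa$. Then $\zeta Bh$ becomes a trigonometric polynomial whose coefficients have absolute sum $O(T^{4/5})$. Since $\mathfrak m_2$ is Lipschitz, a term $W_N(x)e(\xi_0x)$ contributes to $\Sigma_2$ the amount
\[
\mathfrak m_2(\xi_0+\tfrac12)\,\frac1N\sum_\gamma W\Big(\frac\gamma T\Big)e(\xi_0x_\gamma)+O\Big(\frac1N\Big).
\]
Writing $c(j)=\sum_{d\mid j}\mu(d)\nu(\lambda(d)/\ep)$, we obtain
\[
\Sigma_2=\sum_{m,n,p}r(m)r(n)\,\nu\Big(\frac{\lambda(np/m)-\frac12}\ep\Big)A(m,n,p)+o(1),
\]
where
\[
A(m,n,p)=\sum_j\frac{c(j)}{\sqrt{jmnp}}\ \mathfrak m_2\Big(\frac12+\lambda\Big(\frac{np}{jm}\Big)\Big)\,\frac1N\sum_\gamma W\Big(\frac\gamma T\Big)\Big(\frac{np}{jm}\Big)^{i\gamma}.
\]
In the non-zero terms, $np\le T^{1/2+\kappa/2+2\ep}$ and $jm\le np\,T^{1/2-\kappa}\le T^{1-\kappa/4}$. Hence the cutoff in \eqref{approx} equals $1$ and Lemma \ref{landau} applies. Its error $O(1/T)$ contributes $o(1)$ to $\Sigma_2$, and we omit it. We shall use that $\mathfrak m_2(v)=v_++O(\kappa)$, that $c(j)=1$ if $j$ has no prime factor up to $T^{2\ep}$, and that $0\le c(j)\le1$ if $j$ has only one.

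\smallskip
\noindent{\it Step 3. The terms with $m\mid n$.} Let $a=np/m$, so that $\lambda(a)=\frac12+O(\ep)$ and $\lambda(p)=\frac12+O(\kappa)$. Lemma \ref{landau} selects $j=a$, $j=a/k$ and $j=ak$, with $k$ a prime power. It gives
\[
np\,A(m,n,p)=\mathfrak m_2(\tfrac12)-\sum_{k\mid a}\frac{\Lambda(k)}L\,\mathfrak m_2\big(\tfrac12+\lambda(k)\big)-\sum_k\frac{\Lambda(k)\,c(ak)}{Lk}\,\mathfrak m_2\big(\tfrac12-\lambda(k)\big)+O\Big(\frac1L\Big).
\]
The first term is $\frac12$. In the first sum, $k=p$ gives $\frac12+O(\kappa)$ and the divisors of $n/m$ give $O(\kappa)$. By Mertens' theorem, the second sum is $\int_0^{1/2}(\frac12-u)\d u+O(\kappa)$. Therefore
\[
A(m,n,p)=\frac{-\frac18+O(\kappa)}{np}.
\]
Also $\sum_pp^{-1}\nu\big((\lambda(np/m)-\frac12)/\ep\big)\asymp\ep$, uniformly in $m,n\le T^{\kappa/2}$. For large $M$, the total contribution of these terms to $-\Sigma_2$ is thus $\asymp\ep Z$, where
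\[
Z=\sum_n\sum_{m\mid n}\frac{r(m)r(n)}n=\sum_{n\,:\,r(n)\ne0}\frac{72^{\omega(n)}}n.
\]
Without the restriction $n\le T^{\kappa/2}$, the last sum would be $\prod_{p\in\mathcal P}(1+72/p)\sim M^{72}$. By \eqref{mertens}, the mean of $\lambda(n)$ with respect to these unrestricted weights is at most $144M\ep<\kappa/4$. Markov's inequality then gives $Z\gg M^{72}$.

\smallskip
\noindent{\it Step 4. The terms with $m\nmid n$.} Write $m=gm'$ with $g=(m,n)$, so that $m'>1$ is coprime to $np$. Lemma \ref{landau} now requires $jm=npk$ with $k$ a prime power. Hence $m'$ is a prime of $\mathcal P$ and $k$ is a power of $m'$, and so $A(m,n,p)\ll\lambda(m')/(npm')$. Since $r(m)\le8r(g)$, these terms contribute
\[
\ll\ep Z\sum_{m'\in\mathcal P}\frac{\lambda(m')}{m'}\ll\kappa\,\ep Z.
\]
For large $M$ we conclude that $|\Sigma_2|\gg\ep Z\gg M^{64}$. With \eqref{S1}, this proves the lemma.
\end{proof}

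\subsection{Proof of Theorem \ref{short}}
Take $\sigma=6\ep$ and split $\Xi=\Xi_1+\Xi_2$, where
\[
\Xi_1=W_N\big(\zeta_\sigma+\chi\overline{\zeta_\sigma}\big)Bh,\qquad\Xi_2=W_N\big(\zeta-\zeta_\sigma-\chi\overline{\zeta_\sigma}\big)Bh.
\]
Let $\tau\in\R$. By \eqref{diag} and Lemma \ref{first}, $|\mathcal B_\tau(\Xi)|\gg M^{64}$. By Lemma \ref{loewner} (i) and \eqref{edge}, $\mathcal B_\tau(\Xi_1)\ll M^{123/2}$. The implied constants are absolute, so we can fix $M$ in such a way that
\[
|\mathcal B_\tau(\Xi_2)|\ge1\qquad\text{for all large }T\text{ and all }\tau\in\R.
\]
By \eqref{freq2} and \eqref{freq3}, the function multiplying $W_N$ in $\Xi_2$ has frequencies in $[-\frac12+2\ep,\frac12-2\ep]$. By Lemma \ref{norms}, $\|\Xi_2\|_q\ll_M1$. Lemma \ref{loewner} (ii), with $\ell_1=\frac12-2\ep$ and $\ell=\ell_0:=\frac12-\ep$, now gives
\[
\int_{\tau-\ell_0/2}^{\tau+\ell_0/2}F(\alpha,T)\d\alpha\gg_M1
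\]
for large $T$, uniformly in $\tau$. An interval of length $\ell\ge\ell_0$ contains at least $\ell/(2\ell_0)$ non-overlapping intervals of length $\ell_0$. Since $F\ge0$, the theorem follows. \qed

\section{The integral of $F(\alpha)$ in long intervals}

\subsection{Mean values at the zeros}
We first state the results that we need from \cite{Xu}. Let $\LL=\log(T/2\pi)$, let $W$ be the square of a non-zero real function in $C_c^\infty(1,2)$, and let $\E$ denote the average over the zeros with weights $W(\gamma/T)$. Fix $0<\theta<\frac12$, $0<\vartheta<1$, and a real polynomial $P$ with $P(0)=0$. In this section we put
\[
B(s)=\sum_{n\le e^{\theta\LL}}\frac{\mu(n)}{n^s}P\Big(1-\frac{\log n}{\theta\LL}\Big),\qquad X(\rho)=\frac{\zeta'(\rho)B(\rho)}\LL,\qquad Q(\rho)=\frac1{\vartheta\LL}\sum_n\frac{\Lambda(n)}{n^\rho}\Big(1-\frac{\log n}{\vartheta\LL}\Big)_{\!+}.
\]

\begin{lemma}[{\cite[\S\S2--5]{Xu}}]\label{xu}
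Assume RH. For $T\le\gamma\le2T$ we have
\begin{equation}\label{local}
\sum_{\gamma'}\bigg(\frac{\sin\big(\vartheta\LL(\gamma-\gamma')/2\big)}{\vartheta\LL(\gamma-\gamma')/2}\bigg)^2=\frac1\vartheta-2\,\re Q(\rho)+O\Big(\frac1L\Big).
\end{equation}
Let $f(u)=P(1-2u)$ and $A=\frac12f(0)+\int_0^{1/2}f$. If first $T\to\infty$ and then $(\theta,\vartheta)\to(\frac12,1)$, we have
\begin{gather*}
\E X\to A,\qquad\E|X|^2\to A^2+\frac1{12}\Big(f(0)^2+\int_0^{1/2}f'(u)^2\d u\Big),\qquad\E Q\to-\frac16,\qquad\E|Q|^2\to\frac1{12},\\
\re\E X\overline Q\to-\frac A6+\frac{f(0)}8-\frac12\int_0^{1/2}u(1-u)f(u)\d u.
\end{gather*}
\end{lemma}

The moments of $X$ come from \cite{BHB,CGG}. The last limit is the one-prime case of Xu's theorem on long mixed moments, which extends a formula of Benli, Elma, and Ng \cite{BEN}; we have written out its main term for the Fej\'er kernel. For $f(u)=1-u-2u^2$ it gives the covariance $203/1920$ of \cite[\S1.4]{Xu}.

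Following \cite[\S1.3]{Xu}, we form the combination
\[
\Theta(\rho)=1+\frac5{12}\Big(\frac1\vartheta-2Q(\rho)-2\Big)-X(\rho).
\]
We take $P(x)=ax(2-x)$, so that $f(u)=a(1-4u^2)$. The limits of $\E X$, $\E|X|^2$ and $\re\E X\overline Q$ are then $5a/6$, $a^2$ and $-53a/1440$, respectively. Hence
\[
\E|\Theta|^2\to a^2-\frac{893}{864}\,a+\frac{121}{216}.
\]
At $a=893/1728$ this equals $875255/2985984=0.293121\ldots$. We fix this $a$, and then $\theta$ and $\vartheta$ such that
\begin{equation}\label{theta}
\E|\Theta|^2\le0.293122\qquad\text{for large }T.
\end{equation}

\subsection{Nearly coincident zeros}
For $0<\delta\le\frac12$, let $m_\delta(\gamma)$ be the number of zeros $\gamma'$, including $\gamma$ itself, with $|x_\gamma-x_{\gamma'}|\le\delta$.

\begin{proposition}\label{close}
Assume RH and fix $0\le u<v$. There is $\delta>0$ such that, for large $T$,
\[
\sum_{uT<\gamma\le vT}\big(m_\delta(\gamma)-1\big)\le0.29313\,(v-u)N.
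\]
\end{proposition}

\begin{proof}
Write $m=m_\delta(\gamma)$ and $y=\sqrt{m-1}$. Implied constants in this proof are independent of $\delta$. By Lemma \ref{count}, $\E m^2\ll1$. Since $\frac5{12}>\sqrt2-1$, concavity gives $y\le1+\frac5{12}(m-2)$ for every integer $m\ge2$. The left-hand side of \eqref{local} is at least $(1-4\delta^2)m$. Therefore
\[
y^2\le y\,\re\Theta+y\,|X|+O\big((\delta^2+1/L)\,m^2\big).
\]
Using $y\,\re\Theta\le\frac12y^2+\frac12|\Theta|^2$, we deduce that
\begin{equation}\label{y2}
\E y^2\le\E|\Theta|^2+2\,\E\big(y|X|\big)+O(\delta^2)+o(1).
\end{equation}

We now show that $X$ is small on average when $m\geq 2$. Let $G=\zeta B$, as a function of $x$. If $m\ge2$, then either $G'(x_\gamma)=0$, or $G'$ has integral zero over an interval of length at most $\delta$ with endpoint $x_\gamma$. In both cases,
\[
|X(\rho)|\ll|G'(x_\gamma)|\le\int_{|x-x_\gamma|\le\delta}|G''(x)|\d x.
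\]
The derivatives of $B$ with respect to $x$ are again mollifiers with polynomial weights vanishing at the endpoint. So the mollified second moment in Levinson's method \cite{C,Y} gives $\int_{N-1}^{2N+1}|G''|^2\ll N$. Let $E$ be the union of the intervals $|x-x_\gamma|\le\delta$ for $T\le\gamma\le2T$. It has measure $O(\delta N)$, and $m\le D(x)$ on each of these intervals, where $D$ is as in Lemma \ref{count} with $v=3$. By H\"older's inequality,
\[
\E\big(y|X|\big)\ll\frac1N\int_E|G''|\,D^{3/2}\d x\ll\delta^{1/4}\,\|D\|_6^{3/2}\ll\delta^{1/4}.
\]
From \eqref{theta} and \eqref{y2} we get $\E(m-1)\le0.293123$ for small $\delta$ and large $T$.

If $1<u<v<2$, choosing $W$ to be a close majorant of $\mathbf 1_{[u,v]}$ proves the proposition with the constant $0.293124$. The case $u>0$ follows by subdividing $[u,v]$, rescaling $T$ by a constant on each piece, and halving $\delta$. Finally, the zeros with $\gamma\le\eta T$ contribute $O(\eta^{1/2}N)$ by Lemma \ref{count} and the Cauchy--Schwarz inequality. Taking $\eta$ small settles the case $u=0$.
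\end{proof}

\subsection{Proof of Theorem \ref{long}}\label{pflong}
As in \cite{CCCM,CMR}, we make use of the constant
\[
c_0=\min_{x\in\R}\frac{\sin x}x=-0.217233\ldots.
\]
We may assume that $\ell\ge3$. Let $I=[b,b+\ell]$, and fix a smooth $\phi\ge0$ supported in $[-1,1]$ with $\int\phi=1$. Define
\[
G^\pm=\big(\phi*\mathbf 1_{[b\mp1,\,b+\ell\pm1]}\big)^2,\qquad\Gamma^\pm(x)=\int_\R G^\pm(\alpha)\cos(2\pi\alpha x)\d\alpha.
\]
Then $G^-\le\mathbf 1_I\le G^+$. The functions $G^\pm-\mathbf 1_I$ and $(G^\pm)''$ are bounded in $L^1(\R)$ uniformly in $I$, so
\[
\Gamma^\pm(x)=\int_I\cos(2\pi\alpha x)\d\alpha+O(1),\qquad\Gamma^\pm(x)\ll x^{-2}.
\]
The last integral has absolute value at most $\ell$ and, since $b\ge0$, it is at least $c_0(b+\ell)-b$. Hence
\[
-\ell^*-O(1)\le\Gamma^\pm(x)\le\ell+O(1),\qquad\ell^*:=\min\{\ell,\,|c_0|\ell+2b\}.
\]

Fix $0\le u<v$, let $\delta$ be as in Proposition \ref{close}, and consider
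\[
\mathcal S^\pm(u,v)=\frac1{(v-u)N}\sum_{uT<\gamma,\gamma'\le vT}\Gamma^\pm(x_\gamma-x_{\gamma'}).
\]
The terms in which a zero is paired with itself give $(1+o(1))\ell+O(1)$. There are at most $0.29313\,(v-u)N$ other terms with $|x_\gamma-x_{\gamma'}|\le\delta$. The remaining terms give $O_{u,v}(1)$ by Lemma \ref{count}. It follows that, for $T\ge T_0(u,v)$ and uniformly in $b$ and $\ell$,
\begin{equation}\label{pairs}
(1-10^{-5})\,\ell-0.29313\,\ell^*-O_{u,v}(1)\le\mathcal S^\pm(u,v)\le1.29314\,\ell+O_{u,v}(1).
\end{equation}
Since $0\le w\le1=w(0)$, the same bounds hold if each term is multiplied by $w(\gamma-\gamma')$. With this factor and $(u,v)=(0,1)$, the sum equals $\int_\R G^\pm(\alpha)F(\alpha)\d\alpha$. As $1-10^{-5}-0.29313\,|c_0|>0.93631$, the theorem follows. \qed

\section{Primes in short intervals}

\subsection{Two results relating primes to zeros}
Let $g$ be a Schwartz function such that $\widehat g$ has compact support in $(0,\infty)$, and put
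\[
f(t)=\bigg|\sum_\gamma g\Big(\frac{(t-\gamma)L}{2\pi}\Big)\bigg|^2+\bigg|\sum_\gamma g\Big(\frac{(\gamma-t)L}{2\pi}\Big)\bigg|^2\ll_g\log^2(t+2).
\]
We use the following formulas of Goldston and Gonek \cite{GG} and Goldston \cite{G}, in the form recorded in \cite[\S3.3]{CCCM}. With $e^{2k}=1+1/T$,
\begin{equation}\label{GG}
\int_1^\infty\Big(\psi\Big(x+\frac xT\Big)-\psi(x)-\frac xT\Big)^2\,|\widehat g(\lambda(x))|^2\,\frac{\d x}{x^2}=\frac{2L^2}\pi\int_0^\infty\Big(\frac{\sin kt}t\Big)^2f(t)\d t+O_g\Big(\frac1T\Big),
\end{equation}
and, uniformly for $T\le U\le TL^3$,
\begin{equation}\label{Gold}
\int_0^Uf(t)\d t=2U\int_0^\infty F(\alpha,U)\,|\widehat g(\alpha)|^2\d\alpha+o(U).
\end{equation}

\subsection{Proof of Theorem \ref{primes}}
Take $I=[3,\beta]$ in \S\ref{pflong}, and let $\widehat g=(G^\pm)^{1/2}$, which is smooth. According to the sign, the left-hand side of \eqref{GG} is an upper or a lower bound for $J(\beta,T)-J(3,T)$. Also $J(3,T)\ll L^2/T$ by Selberg's estimate; see \cite[\S1.1]{CCCM}.

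Let $V\ge1$ be fixed. By \eqref{Gold}, Theorem \ref{long} and the pointwise bound for $f$, the range $t>VT$ contributes $O(\beta/V)L^2/T$ to \eqref{GG} for large $T$, with an absolute implied constant. Since $kT\to\frac12$, the right-hand side of \eqref{GG} is
\begin{equation}\label{riemann}
\frac{L^2}T\bigg(\int_0^V\Phi(y)\,\frac{f(yT)}2\d y+O\Big(\frac\beta V\Big)+o(1)\bigg),\qquad\Phi(y)=\frac4\pi\Big(\frac{\sin(y/2)}y\Big)^2.
\end{equation}
Note that $\int_0^\infty\Phi=1$. Expanding the squares in $f$ and using the rapid decay of $g$, we have, for fixed $0\le u<v$,
\[
\int_u^v\frac{f(yT)}2\d y=(v-u)\,\mathcal S^\pm(u,v)+o(1).
\]
Given $\eta>0$, choose $V>1/\eta$ and a partition of $[0,V]$ for which the upper and lower Riemann sums of $\Phi$ are within $\eta$ of $1$. These choices do not depend on $\beta$. Since $f\ge0$, we may apply \eqref{pairs} on each interval of the partition. The expression in parentheses in \eqref{riemann} then lies between
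\[
\big(0.93631-O(\eta)\big)\beta-O_\eta(1)\qquad\text{and}\qquad\big(1.29314+O(\eta)\big)\beta+O_\eta(1).
\]
Taking $\eta$ small and then $\beta$ large proves the first assertion.

For the second, \cite[Theorem 14]{CCCM} states in particular that, for fixed $\beta>b>0$,
\[
\liminf_{T\to\infty}\frac T{L^2}\big(J(\beta,T)-J(b,T)\big)\ge0.9\,\lim_{\eta\to0^+}\liminf_{T\to\infty}\int_{b+\eta}^{\beta-\eta}F(\alpha,T)\d\alpha.
\]
We take $\beta=b+\frac12$ and apply Theorem \ref{short}, recalling that $\ell_0<\frac12$. \qed

\end{document}
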